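\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,a4wide,parskip}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\vth}{\vartheta}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\def\QED{\hfill$\square$\goodbreak\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Superlinear $(p,q)$ parabolic equations beyond the Sobolev exponent: coercivity of the energy, a priori bounds and blow up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish a priori bounds for the parabolic problem
\[
(P_t)\;\left\{\begin{array}{rl}
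u_t-\De_pu-\mu\De_qu&=\vth\,u^{-\de}+f(u),\quad u\ge0\ \text{ in }\Om\times(0,T),\\
u&=0\ \text{ on }\partial\Om\times(0,T),\\
u(x,0)&=u_0(x)\ \text{ in }\Om,
\end{array}\right.
\]
where $\Om\subset\R^N$ is any bounded open set, $1<q<p<\infty$, $\mu,\vth\ge0$ and $\de>0$. The model source is $f(u)=u^{r-1}$ with $r>\max\{2,p\}$, and no upper bound is imposed on $r$. We prove that the energy, although unbounded from below, is coercive on the set of global solutions. Consequently, global solutions satisfy a time independent a priori bound in $W^{1,p}_0(\Om)\cap L^r(\Om)$. For nonnegative solutions of $u_t-\De u=u^{r-1}$ this gives the endpoint of the estimates of Cazenave--Lions and Quittner, for critical and supercritical $r$ as well, with a constant that depends on $r$ alone. We deduce a blow up criterion which strictly contains the negative energy criterion. For the semilinear equation in convex domains, we obtain a scale invariant estimate on every time slice and a bound for the size of the blow up set when the energy stays bounded. Finally, for subcritical growth, we extend Quittner's $L^\infty$ bound to the $p$- and $(p,q)$-Laplacian, including solutions that change sign.

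\medskip
\noindent\textbf{Key words:} $(p,q)$-parabolic equations, supercritical growth, singular nonlinearity, a priori bounds, global solutions, blow up.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35K92, 35K58, 35B45, 35B44.
\end{abstract}

\section{Introduction}
Let $\Om\subset\R^N$, $N\ge2$, be a bounded open set and write $Q_T:=\Om\times(0,T)$. This article concerns the size of solutions to problem $(P_t)$. Here $\De_pu=\mathrm{div}(|\na u|^{p-2}\na u)$, and the values $\mu=0$ and $\vth=0$ are allowed. Thus $(P_t)$ contains the $p$-Laplace evolution with a superlinear source, and in particular the equation
\begin{equation}\label{heat}
u_t-\De u=|u|^{r-2}u,\qquad r>2.
\end{equation}
We write $\|\cdot\|_m$ for the norm of $L^m(\Om)$, and set $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise.

Equation \eqref{heat} is the basic model of competition between diffusion and reaction. We refer to the book of Quittner and Souplet \cite{QS} for its theory, and to the survey of Oliva and Petitta \cite{OP} for singular reaction terms. The energy $J(u)=\frac12\|\na u\|_2^2-\frac1r\|u\|_r^r$ decreases along the flow, and a solution of negative energy blows up, by the work of Tsutsumi \cite{Ts} and Levine \cite{Lev}. Hence a global solution satisfies $0\le J(u(t))\le J(u_0)$. This controls the difference of the two terms of the energy. The question we address is whether each term is controlled by the initial datum, uniformly in time.

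For $r<2^*$ the question has a long history. \^Otani \cite{Ot} and Cazenave and Lions \cite{CL} showed that each global solution is bounded. An a priori bound, that is, one depending only on the size of $u_0$, was obtained in \cite{CL} for part of the subcritical range, by means of an estimate in $L^m(\Om)$ for $m<2(r+1)/3$. Giga \cite{Gi} covered all $r<2^*$ for nonnegative solutions, and Quittner \cite{Q99} removed the sign condition (see also \cite{Q03}). Quittner's bootstrap rests on maximal regularity for the heat equation. It bounds $\|\na u(t)\|_2$ in $L^k_{loc}(dt)$ for every finite $k$, and $\sup_t\|u(t)\|_m$ for every $m<r$. Giga, Matsui and Sasayama \cite{GMS} transferred it to the similarity variables of Giga and Kohn \cite{GK}. The bootstrap does not reach the endpoint $k=\infty$, $m=r$, which is recovered afterwards from a smoothing effect that requires $r<2^*$.

For $r\ge2^*$ there is no a priori bound in $L^\infty(\Om)$. Indeed, Ni, Sacks and Tavantzis \cite{NST} obtained unbounded weak solutions as increasing limits of nonnegative global solutions. In convex domains with $r>2^*$, Chou, Du and Zheng \cite{CDZ} proved that these threshold solutions blow up in finite time and are partially regular. For $r=2^*$, bounds for individual global orbits have been studied by Ishiwata through compactness arguments, see for instance \cite{Is}. To the best of our knowledge, the existence of an a priori bound in the energy space has remained open for $r\ge2^*$, even for nonnegative solutions. For $p\ne2$, boundedness of individual orbits in the subcritical case goes back to \cite{Ot}. Linear maximal regularity is not available there, and we know of no published counterpart of Quittner's theorem.

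In the present paper we answer the question for nonnegative solutions and all exponents. For \eqref{heat}, Theorem \ref{main} states that every nonnegative global solution satisfies
\begin{equation}\label{model}
\|\na u(t)\|_2^2+\|u(t)\|_r^r\le C(r)\,J(u(t))\le C(r)\,J(u_0)\qquad\text{for all }t\ge0.
\end{equation}
The constant depends neither on the domain nor on the dimension.

Giacomoni, Kumar and Sreenadh \cite{GKS} studied existence, regularity, stabilization and blow up for $(P_t)$. They obtain Sobolev estimates that are uniform in time by freezing $t$ and reading $u(t)$ as a solution of the stationary problem, with $u_t$ as a datum. Our argument is similar in spirit and concerns the simplest stationary estimate. A steady state of \eqref{heat} satisfies the Nehari identity $\|u\|_r^r=\|\na u\|_2^2$, which gives \eqref{model} at once. Two further devices in the proof have counterparts in \cite{GKS}. One is to test the equation with a difference of two time slices and use convexity, which does not require a homogeneous operator. The other is the combination of the energy with the Nehari functional.

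The main difficulty is the following. In \cite{GKS} the datum $u_t$ is bounded, by accretivity. Here only its norm in $L^2(Q_T)$ is known, and this says nothing about a given instant. We therefore freeze the solution over a time window whose length varies from point to point. Where $u(x,t)=a$, the length is the reaction time $a^{2-r}$. On such a window either $u(x,\cdot)$ stays close to $a$, or the energy dissipated at $x$ is at least a fixed multiple of $a^r$. The variable length produces an error in the gradient term, which we make small by averaging over many scales. The outcome is one half of the Nehari identity at every time, up to the dissipation (Theorem \ref{nehari}). A time that depends on the level of the function also appears in Ledoux's proof of improved Sobolev inequalities \cite{Led}, for the linear heat semigroup.

The sign of $u$ is used in this argument. For solutions that change sign, a variant with a single window gives every exponent $m<r$, which suffices for the whole subcritical range. We do not obtain the endpoint $m=r$ for such solutions when $r\ge p^*$.

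\section{Main results}
We assume that $f\in C([0,\infty))$ and $F(s):=\int_0^sf$ satisfy
\begin{enumerate}
\item[$(f_1)$] there exist $\max\{2,p\}<r\le R<\infty$ such that $0<rF(s)\le sf(s)\le RF(s)$ for all $s>0$.
\end{enumerate}
Thus $F(s)/s^r$ is nondecreasing and $F(s)/s^R$ is nonincreasing. Every finite sum of powers $s^{r_i-1}$ with $r_i>\max\{2,p\}$ is admissible, while exponential growth is not. Set
\[
\Phi(\xi):=\frac1p|\xi|^p+\frac\mu q|\xi|^q,\qquad A(\xi):=|\xi|^{p-2}\xi+\mu|\xi|^{q-2}\xi .
\]
Let $S(s):=s^{1-\de}/(\de-1)$ if $\de\ne1$ and $S(s):=-\log s$ if $\de=1$. We define
\[
J(u):=\int_\Om\big(\Phi(\na u)+\vth S(u)-F(u)\big)dx,\qquad H(u):=\int_\Om\big(\Phi(\na u)+F(u)\big)dx .
\]
Terms containing $\vth$ are omitted when $\vth=0$.

\begin{Definition}\label{def}
Let $0<T\le\infty$. A function $u\ge0$ with $u(0)=u_0$ is a solution of $(P_t)$ on $[0,T)$ if the following hold.
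\begin{enumerate}
\item[(i)] For each $T'<T$, $u\in L^\infty(Q_{T'})\cap C([0,T'];W^{1,p}_0(\Om))$ and $u_t\in L^2(Q_{T'})$.
\item[(ii)] For a.e.\ $t$ and all $\phi\in W^{1,p}_0(\Om)\cap L^\infty(\Om)$,
\[
\int_\Om\big(u_t\phi+A(\na u)\cdot\na\phi\big)dx=\int_\Om\big(\vth u^{-\de}+f(u)\big)\phi\,dx .
\]
If $\vth>0$, it is understood that $u>0$ a.e.\ and that the last integral converges absolutely.
\item[(iii)] For all $t\in[0,T)$, $J(u(t))$ is finite and $J(u(t))+\int_0^t\|u_t\|_2^2\,d\tau=J(u_0)$.
\end{enumerate}
The solution is called global if $T=\infty$. When $\vth=0$ and $f(s)=|s|^{r-2}s$, a signed solution is defined in the same way, without the condition $u\ge0$.
\end{Definition}

For $\vth=0$ this is the usual class of bounded strong solutions. For the singular problem with $\de<2+1/(p-1)$, local solutions of this kind are constructed in \cite{GKS}. Our estimates use only properties (i)--(iii).

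The singular term enters through the constant
\[
K:=|\Om|\,\sup_{s>0}\Big(-\vth S(s)-\frac{r-p}{2p}F(s)\Big)_+ .
\]
It is finite by $(f_1)$, and $K=0$ if $\vth=0$ or $\de>1$. Our basic estimate is the following.

\begin{Theorem}\label{nehari}
Assume $(f_1)$ and let $0<\sigma<r$. There exists $C=C(\sigma,p,r,R)$ with the following property. If $u$ is a solution on $[0,T)$, $I\subset[0,T)$ is a compact interval of length $\ell>0$ and $t$ is one of its endpoints, then
\[
\sigma\int_\Om F(u(t))\,dx\le p\int_\Om\Phi(\na u(t))\,dx+C\Big(\int_I\|u_t\|_2^2\,d\tau+\frac1\ell\|u(t)\|_2^2\Big).
\]
\end{Theorem}

It leads to our main result.

\begin{Theorem}\label{main}
Assume $(f_1)$. There exists $C_*=C_*(p,r,R)>0$ such that every global solution of $(P_t)$ satisfies
\[
H(u(t))\le C_*\big(J(u(t))+K\big)\le C_*\big(J(u_0)+K\big)\qquad\text{for all }t\ge0 .
\]
\end{Theorem}

\begin{Corollary}\label{cor}
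Assume $(f_1)$.
\begin{enumerate}
\item[(i)] Problem $(P_t)$ has no global solution if
\[
\int_\Om\big(\Phi(\na u_0)+\vth S(u_0)\big)dx+K<\Big(1+\frac1{C_*}\Big)\int_\Om F(u_0)\,dx .
\]
\item[(ii)] Let $u_n$ be global solutions with $J(u_n(0))\le E_0$. Suppose that, for each $t\ge0$, $u_n(t)\to u(t)$ a.e.\ in $\Om$. Then $u(t)\in W^{1,p}_0(\Om)$ and $H(u(t))\le C_*(E_0+K)$ for every $t\ge0$.
\end{enumerate}
\end{Corollary}

When $K=0$, the negative energy criterion is (i) with $1$ in place of $1+1/C_*$. So its constant can be improved for nonnegative data, by an amount independent of $\Om$ and $N$. By (ii), the threshold solutions of \cite{NST} stay bounded in $H^1_0(\Om)\cap L^r(\Om)$ for all times, including the singular ones.

\begin{Remark}
Estimate \eqref{model} also holds for nonnegative global classical solutions of \eqref{heat} in $\R^N$ with $u_0\in H^1\cap L^\infty$. Fix $t$ and a cut-off function $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. By comparison, the Dirichlet problem in $B_n$ with datum $\zeta(x/n)u(x,t)$ has a global solution. Apply Theorem \ref{main} to it at the initial time and let $n\to\infty$.
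\end{Remark}

For solutions that need not be global we have the following alternative.

\begin{Theorem}\label{alt}
Assume $(f_1)$ and let $u$ be a solution on $[0,T)$. Then either $\sup_{t<T}H(u(t))<\infty$, or $T<\infty$ and $J(u(t))\to-\infty$ as $t\to T$.
\end{Theorem}

Next we turn to subcritical growth.

\begin{Theorem}\label{sub}
Assume one of the following:
\begin{enumerate}
\item[(a)] $(f_1)$ holds, $f(s)\le c_0(1+s^{\bar r-1})$ for some $\bar r\in[r,p^*)$, and $u$ is a solution on $[0,T)$;
\item[(b)] $\vth=0$, $f(s)=|s|^{r-2}s$ with $\max\{2,p\}<r<p^*$, and $u$ is a signed solution on $[0,T)$.
\end{enumerate}
If $T=\infty$, then $\sup_{t\ge0}\|u(t)\|_\infty\le C$, where $C$ depends only on the equation, on $\Om$ and on upper bounds for $\|u_0\|_\infty$ and $J(u_0)$. If $T<\infty$ and $u$ is unbounded in $Q_T$, then $J(u(t))\to-\infty$ as $t\to T$.
\end{Theorem}

Our last result concerns \eqref{heat}. The blow up set $\mathcal B$ consists of the points $x\in\overline\Om$ such that $u$ is unbounded in every neighbourhood of $(x,T)$.

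\begin{Theorem}\label{local}
Let $\Om$ be smooth, bounded and convex, let $r>2$ and $d:=N-\frac{2r}{r-2}$. Let $u\ge0$ be a solution of the Dirichlet problem for \eqref{heat} on $[0,T)$, with $T<\infty$.
\begin{enumerate}
\item[(i)] For all $x_0\in\overline\Om$, $t\in[T/2,T)$ and $0<\rho\le\sqrt{T-t}$,
\[
\int_{\Om\cap B_\rho(x_0)}\big(|\na u(t)|^2+u(t)^r\big)dx\le C(N,r,T)\,\|u_0\|_{H^1}^2\,\rho^{d}.
\]
\item[(ii)] Suppose $d\ge0$ and $\inf_{t<T}J(u(t))>-\infty$. Then there is a constant $C$ such that, for every $\rho<\sqrt T$, the set $\mathcal B$ is covered by at most $C\rho^{-d}$ balls of radius $\rho$. In particular $\mathcal H^d(\mathcal B)<\infty$, and $\mathcal B$ is finite if $r=2^*$.
\end{enumerate}
\end{Theorem}

Part (i) needs no assumption on the energy or on the rate of blow up. It is the pointwise in time form of the time integrated estimates of \cite{GK,GMS}.

\section{A Nehari type inequality on every time slice}
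In this section we construct the test function and prove Theorem \ref{nehari}. The estimates of the lemma are pointwise in $x$, so that they can later be integrated against a weight.

\begin{Lemma}\label{test}
Assume $(f_1)$ and let $\e\in(0,1)$. There exists $C_\e=C(\e,p,r,R)$ with the following property. Let $U\subset\R^N$ be bounded and open, let $\ell>0$, and let
\[
0\le v\in L^\infty(U\times(0,\ell))\cap L^\infty(0,\ell;W^{1,p}(U)),\quad v_s\in L^2(U\times(0,\ell)),\quad a:=v(\cdot,0)\in W^{1,p}_0(U).
\]
Then there exists $0\le\varphi\in L^\infty(U\times(0,\ell))\cap L^\infty(0,\ell;W^{1,p}_0(U))$ such that, for a.e.\ $x\in U$,
\begin{align}
\int_0^\ell A(\na v)\cdot\na\varphi\,ds&\le(1+\e)\,p\,\Phi(\na a),\label{T1}\\
\int_0^\ell\big(f(v)-|v_s|\big)\varphi\,ds&\ge(r-2\e)F(a)-C_\e\Big(\int_0^\ell v_s^2\,ds+\frac{a^2}{\ell}\Big).\label{T2}
\end{align}
If $p=2$, then in addition $\int_0^\ell v\varphi\,ds\le a^2$.
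\end{Lemma}

\textbf{Proof.} We proceed in four steps.

\textit{Step (i): Construction.} Choose $0\le\chi\in C^1_c(\R)$ such that
\begin{equation}\label{chi}
\int_\R\chi^p=1,\qquad\int_\R\big(\chi+pR|\chi'|\big)^p\le1+\e .
\end{equation}
This is possible because the dilation $n^{-1/p}\chi(\cdot/n)$ preserves the $L^p$ norm of $\chi$ and divides that of $\chi'$ by $n$. Fix $L>1$ with $\mathrm{supp}\,\chi\subset[-\log L,\log L]$ and set
\[
\kappa(z):=\max\Big\{\frac{F(z)}{z^2},\frac L\ell\Big\}\quad\text{for }z>0,\qquad\kappa(0):=\frac L\ell .
\]
Since $r>2$, $\kappa$ is constant near $0$. It is locally Lipschitz and piecewise $C^1$, and $z|\kappa'(z)|\le R\kappa(z)$ by $(f_1)$. We define
\[
W(x,s):=\frac1s\,\chi\big(\log(s\kappa(a(x)))\big)^p,\qquad\psi:=\big(pa-(p-1)v\big)_+,\qquad\varphi:=W\psi .
\]
The function $W(x,\cdot)$ vanishes unless $\frac1{L\kappa(a)}\le s\le\frac L{\kappa(a)}$, and $\frac L{\kappa(a)}\le\ell$. Therefore
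\begin{equation}\label{W}
\int_0^\ell W\,ds=1,\qquad0\le W\le L\|\chi\|_{L^\infty}^p\,\kappa(a).
\end{equation}
As $v\ge0$, we have $0\le\psi\le pa$, and so $\psi(\cdot,s)\in W^{1,p}_0(U)$. By the chain rule, $\varphi$ belongs to the stated spaces. If $p=2$, then $v\psi\le a^2$, which gives the last assertion.

\textit{Step (ii): The diffusion term.} We have $\na\varphi=0$ a.e.\ on $\{\varphi=0\}$. On $\{\varphi>0\}$, with $\chi$ and $\chi'$ evaluated at $\log(s\kappa(a))$,
\[
\psi|\na W|\le pa\cdot pW\frac{|\chi'|}{\chi}\,\frac{|\na\kappa(a)|}{\kappa(a)}\le pW\cdot pR\frac{|\chi'|}{\chi}|\na a| .
\]
Hence, on this set,
\[
\na\varphi=W\big(p\zeta-(p-1)\na v\big),\qquad|\zeta|\le\Lambda|\na a|,\qquad\Lambda:=1+pR\frac{|\chi'|}\chi .
\]
For $l\in\{p,q\}$ and $\xi\in\R^N$, Young's inequality gives
\[
p|\xi|^{l-1}|\zeta|\le\frac pl|\zeta|^l+p\Big(1-\frac1l\Big)|\xi|^l\le\frac pl|\zeta|^l+(p-1)|\xi|^l .
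\]
It follows that
\[
A(\na v)\cdot\na\varphi\le pW\Phi(\zeta)\le pW\Lambda^p\,\Phi(\na a).
\]
Since $W\Lambda^p=s^{-1}(\chi+pR|\chi'|)^p$, integration in $s$ and \eqref{chi} yield \eqref{T1}.

\textit{Step (iii): The source term.} Choose $\eta\in(0,1/p)$ so small that
\[
r\,\frac{(1-\eta)^R\,(1-(p-1)\eta)}{1+\eta}\ge r-\e .
\]
Suppose that $a>0$ and $|v-a|\le\eta a$. Then $\psi\ge(1-(p-1)\eta)a$ and
\[
f(v)\ge\frac{rF(v)}v\ge\frac{r(1-\eta)^RF(a)}{(1+\eta)a},
\]
so that $f(v)\psi\ge(r-\e)F(a)$.

Let $e(x):=\int_0^\ell v_s(x,s)^2ds$. For a.e.\ $x$, the function $v(x,\cdot)$ is absolutely continuous and $|v(x,s)-a(x)|^2\le s\,e(x)$. If $a>0$ and $Le\le\eta^2F(a)$, then on the support of $W(x,\cdot)$,
\[
|v-a|^2\le\frac{Le}{\kappa(a)}\le\eta^2a^2 .
\]
In this case \eqref{W} gives $\int_0^\ell f(v)\varphi\,ds\ge(r-\e)F(a)$. At the remaining points $F(a)\le L\eta^{-2}e$, and we use only $f(v)\varphi\ge0$. In both cases,
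\begin{equation}\label{source}
\int_0^\ell f(v)\varphi\,ds\ge(r-\e)F(a)-rL\eta^{-2}e .
\end{equation}

\textit{Step (iv): The time derivative.} By \eqref{W}, $\int_0^\ell W^2ds\le L\|\chi\|_{L^\infty}^p\kappa(a)$. Hence
\[
\int_0^\ell|v_s|\varphi\,ds\le pa\,e^{1/2}\big(L\|\chi\|_{L^\infty}^p\kappa(a)\big)^{1/2}\le\e\,a^2\kappa(a)+C_\e e\le\e F(a)+\frac{La^2}\ell+C_\e e .
\]
Subtracting this from \eqref{source} gives \eqref{T2}.\QED

\textbf{Proof of Theorem \ref{nehari}}: Let $v(s):=u(t+s)$ if $t$ is the left endpoint of $I$, and $v(s):=u(t-s)$ if it is the right one. Take $\varphi$ from Lemma \ref{test} with $U=\Om$, and use $\varphi(\cdot,s)$ as a test function at time $t\pm s$. The singular term is nonnegative. Hence, for a.e.\ $s\in(0,\ell)$,
\[
\int_\Om\big(f(v)-|v_s|\big)\varphi\,dx\le\int_\Om A(\na v)\cdot\na\varphi\,dx .
\]
We integrate in $s$ and apply Fubini's theorem, \eqref{T1} and \eqref{T2}. This gives
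\[
(r-2\e)\int_\Om F(u(t))\le(1+\e)p\int_\Om\Phi(\na u(t))+C_\e\Big(\int_I\|u_t\|_2^2\,d\tau+\frac1\ell\|u(t)\|_2^2\Big).
\]
It remains to choose $\e$ with $(r-2\e)/(1+\e)\ge\sigma$.\QED

\section{Bounds in the energy space and blow up}
By the definition of $K$, every time slice of a solution satisfies
\begin{equation}\label{K}
p\int_\Om\Phi(\na u)\le p\big(J(u)+K\big)+\frac{r+p}2\int_\Om F(u).
\end{equation}
The same holds for signed solutions, with $K=0$. We first record the classical lower bound for the energy, see \cite{Ts,Lev} and, for the singular problem, \cite{GKS}.

\begin{Lemma}\label{lower}
Let $u$ be a global solution or a global signed solution. Then, for all $t\ge0$,
\[
J(u(t))+K\ge0\qquad\text{and}\qquad\int_t^\infty\|u_t\|_2^2\,d\tau\le J(u(t))+K .
\]
\end{Lemma}

\textbf{Proof.} Let $y(t):=\frac12\|u(t)\|_2^2$. We test the equation with $u$ and use $A(\xi)\cdot\xi\le p\Phi(\xi)$ and \eqref{K}. For a.e.\ $t$,
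\[
y'\ge r\int_\Om F(u)-p\int_\Om\Phi(\na u)\ge\frac{r-p}2\int_\Om F(u)-p\big(J(u)+K\big).
\]
Suppose that $J(u(t_0))+K<0$. Since $J(u(t))$ is nonincreasing, $y'$ is bounded below by a positive constant for $t>t_0$, and so $y\to\infty$. Moreover $F(s)\ge F(1)(|s|^r-1)$. H\"older's inequality then gives $y'\ge cy^{r/2}$ for large $t$, with $c>0$. As $r>2$, this is impossible on a half line. The first assertion follows, and the second is a consequence of the energy identity.\QED

Now take $\sigma=(3r+p)/4$ in Theorem \ref{nehari} and insert \eqref{K}. We obtain
\[
\frac{r-p}4\int_\Om F(u(t))\le p\big(J(u(t))+K\big)+C\Big(\int_I\|u_t\|_2^2\,d\tau+\frac1\ell\|u(t)\|_2^2\Big).
\]
A second use of \eqref{K} gives, with $C=C(p,r,R)$,
\begin{equation}\label{H}
H(u(t))\le C\Big(\big(J(u(t))+K\big)_++\int_I\|u_t\|_2^2\,d\tau+\frac1\ell\|u(t)\|_2^2\Big).
\end{equation}

\textbf{Proof of Theorem \ref{main}}: Take $I=[t,t+\ell]$ in \eqref{H}, apply Lemma \ref{lower} and let $\ell\to\infty$.\QED

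\textbf{Proof of Corollary \ref{cor}}: The hypothesis of (i) reads $C_*(J(u_0)+K)<\int_\Om F(u_0)$. For a global solution this contradicts Theorem \ref{main} at $t=0$. In (ii), Theorem \ref{main} shows that $u_n(t)$ is bounded in $W^{1,p}_0(\Om)$, so it converges weakly to $u(t)$. The estimate follows from weak lower semicontinuity and Fatou's lemma.\QED

\textbf{Proof of Theorem \ref{alt}}: If $J(u(t))$ is not bounded below, then it tends to $-\infty$, and $T<\infty$ by Lemma \ref{lower}. Otherwise $D:=\int_0^T\|u_t\|_2^2\,d\tau$ is finite, and $\|u(t)\|_2^2\le2\|u_0\|_2^2+2tD$. We use \eqref{H} with the past interval $I=[0,t]$ and get
\[
H(u(t))\le C\Big(\big(J(u_0)+K\big)_++D+\frac1t\|u_0\|_2^2\Big)\qquad\text{for }0<t<T .
\]
Near $t=0$, $H(u(t))$ is bounded by Definition \ref{def}(i).\QED

\section{Subcritical growth: bounds in $L^\infty$}
\subsection{Solutions that change sign}
The next estimate holds for every $r>\max\{2,p\}$. It takes the place of the bootstrap of \cite{Q99}.

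\begin{Proposition}\label{signed}
Let $u$ be a signed solution on $[0,T)$. Let $D>0$ satisfy $J(u_0)\le D$ and $\int_0^T\|u_t\|_2^2\,d\tau\le D$, and set $k_*:=2\max\{1,\|u_0\|_\infty\}$. Then, for $0<m<r$,
\[
k^m\,|\{|u(t)|>k\}|\le\max\big\{2k_*^m|\Om|,\ C(m,p,r)D\big\}\qquad\text{for all }k>0,\ t\in[0,T).
\]
\end{Proposition}

\textbf{Proof.} Fix $T'<T$. Let $\Sigma$ be the supremum of the left hand side over $k>0$ and $t\le T'$. It is finite, and we may assume that it is positive. Choose $t_0\le T'$ and $k>0$ with $k^m|\{|u(t_0)|>k\}|\ge\Sigma/2$. If $k\le k_*$, then $\Sigma\le2k_*^m|\Om|$. Assume therefore $k>k_*$, and set
\[
Z:=\Sigma k^{r-m}\ge\Sigma,\qquad\ell:=\frac{Zk^{2-r}}{16D}.
\]
It suffices to prove $Z\le CD$.

\textit{Step (i): Choice of a time.} Let $t\in[0,t_0]$ with $t_0-t\le\ell$. Then $\|u(t)-u(t_0)\|_2^2\le\ell D$, and Chebyshev's inequality gives
\[
|\{|u(t)|>k/2\}|\ge\frac12Zk^{-r}-4k^{-2}\ell D=\frac14Zk^{-r}.
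\]
This fails at $t=0$, since $k>k_*$. Hence $t_0>\ell$. We can thus fix $t\in(t_0-\ell,t_0)$ at which the equation holds and
\begin{equation}\label{time}
\|u_t(t)\|_2^2\le\frac D\ell=\frac{16D^2k^{r-2}}Z,\qquad Y:=\|u(t)\|_r^r\ge2^{-r-2}Z .
\end{equation}

\textit{Step (ii): The stationary estimate.} Let $\theta\in(0,1)$. At the time $t$ we use the test function $\phi=(|u|-\theta^2k)_+\,\mathrm{sgn}\,u$. Since $\|\phi\|_2^2\le(\theta^2k)^{2-r}Y$, \eqref{time} gives
\begin{equation}\label{stat}
\int_\Om|u|^{r-1}|\phi|\le p\int_\Om\Phi(\na u)+\|u_t\|_2\|\phi\|_2\le pD+\frac prY+4D\theta^{2-r}\Big(\frac YZ\Big)^{1/2}.
\end{equation}
On $\{|u|>\theta k\}$ we have $|\phi|\ge(1-\theta)|u|$. The lower levels are controlled by the definition of $\Sigma$:
\[
\int_{\{|u|\le\theta k\}}|u|^r\le\int_0^{\theta k}r\Sigma\lambda^{r-1-m}d\lambda=\frac r{r-m}\theta^{r-m}Z\le\frac{2^{r+2}r}{r-m}\theta^{r-m}Y .
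\]
So for small $\theta=\theta(m,p,r)$, the left hand side of \eqref{stat} is at least $\frac12(1+\frac pr)Y$. Dividing by $Y$ and using $Y\ge2^{-r-2}Z$, we arrive at $\frac12(1-\frac pr)\le CD/Z$.\QED

\subsection{Proof of the $L^\infty$ bound}
The following lemma is a standard consequence of De Giorgi's method. We include a proof that is uniform in time.

\begin{Lemma}\label{DG}
Let $|f(s)|\le c_0(1+|s|^{\bar r-1})$ with $\max\{2,p\}<\bar r<p^*$, and let $m>N(\bar r-p)/p$. Let $u$ be a solution or a signed solution such that $|\{|u(t)|>k\}|\le Bk^{-m}$ for all $k>0$ and $t<T$. Then $|u|\le C$ in $Q_T$, where $C$ depends only on $N,p,\bar r,m,c_0,\vth,B$ and an upper bound for $\|u_0\|_\infty$.
\end{Lemma}

\textbf{Proof.} Fix $T'<T$, let $M:=\|u\|_{L^\infty(Q_{T'})}$ and suppose $M\ge2\max\{1,\|u_0\|_\infty\}$. For $n\ge0$ set
\[
k_n:=M\Big(\frac34-2^{-n-2}\Big),\quad v_n:=(|u|-k_n)_+,\quad y_n(t):=\|v_n(t)\|_2^2,\quad\alpha_n:=\sup_{t\le T'}|\{|u(t)|>k_n\}| .
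\]
Where $|u|>k_n\ge1$, the right hand side of the equation is at most $CM^{\bar r-1}$ in absolute value. Testing with $v_n\,\mathrm{sgn}\,u$ gives
\[
\tfrac12y_n'+\|\na v_n\|_p^p\le CM^{\bar r}\alpha_n,\qquad y_n(0)=0 .
\]
Since $p^*>2$, we have $p>2N/(N+2)$. The inequalities of Sobolev and H\"older yield
\[
y_n^{p/2}\le C\|\na v_n\|_{2N/(N+2)}^p\le C\alpha_n^{\frac p2+\frac pN-1}\|\na v_n\|_p^p .
\]
Thus $y_n'\le0$ a.e.\ on the set where $y_n>C_1M^{2\bar r/p}\alpha_n^{1+2/N}$, for a suitable $C_1$. Hence $y_n$ never exceeds this value.

By Chebyshev's inequality, $\alpha_{n+1}\le4^{n+3}M^{-2}\sup_ty_n$. The numbers $z_n:=M^{N(\bar r-p)/p}\alpha_n$ therefore satisfy
\[
z_{n+1}\le C4^nz_n^{1+2/N},\qquad z_0\le2^mB\,M^{N(\bar r-p)/p-m}.
\]
If $M$ exceeds a constant with the stated dependence, then $z_0$ is so small that $z_n\le2^{-Nn}z_0$ for all $n$, by induction. This means $|u|\le3M/4$ in $Q_{T'}$, a contradiction.\QED

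\textbf{Proof of Theorem \ref{sub}}: Assume that $J(u(t))$ is bounded below, which by Lemma \ref{lower} is the case if $T=\infty$. We have to show that $u$ is bounded, with the stated dependence when $T=\infty$.

\textit{Case (a)}: By Theorem \ref{alt}, $u(t)$ is bounded in $W^{1,p}_0(\Om)$, hence in $L^{\bar r}(\Om)$. If $T=\infty$, Theorem \ref{main} gives this bound in terms of $J(u_0)$. Since $\bar r<p^*$, Lemma \ref{DG} applies with $m=\bar r$.

\textit{Case (b)}: Since $r<p^*$, we can choose $m$ with $N(r-p)/p<m<r$. Apply Proposition \ref{signed}, and then Lemma \ref{DG} with $\bar r=r$. If $T=\infty$, Lemma \ref{lower} allows the choice $D=J(u_0)+1$.\QED

\section{The semilinear equation: local estimates and the blow up set}
In this section the hypotheses of Theorem \ref{local} are in force, so $u$ is a classical solution for $t>0$. Let $\beta:=1/(r-2)$ and $G(y):=e^{-|y|^2/4}$. For $x_0\in\overline\Om$ and $0\le t<T_0\le T$, set
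\[
\rho=\sqrt{T_0-t}=e^{-s/2},\qquad w(y,s):=\rho^{2\beta}u(x_0+\rho y,t),\qquad y\in\Om_s:=e^{s/2}(\Om-x_0).
\]
The sets $\Om_s$ increase with $s$ by convexity, and
\begin{equation}\label{w}
w_s-G^{-1}\mathrm{div}(G\na w)+\beta w=w^{r-1}\quad\text{in }\Om_s .
\end{equation}
We consider the weighted energy
\[
E_{x_0,T_0}(t):=\int_{\Om_s}\Big(\frac12|\na w|^2+\frac\beta2w^2-\frac1rw^r\Big)G\,dy .
\]
Giga and Kohn \cite[Section 2]{GK} proved that, for convex $\Om$ and every $r>2$, this quantity is nonnegative and its derivative with respect to $s$ is at most $-\int_{\Om_s}w_s^2G\,dy$. In particular it is nonincreasing, and
\begin{equation}\label{GK}
\int_s^\infty\!\!\int_{\Om_{s'}}w_s^2\,G\,dy\,ds'\le E_{x_0,T_0}(t).
\end{equation}

\begin{Proposition}\label{weighted}
For $x_0\in\overline\Om$, $0<t<T_0\le T$ and $\rho=\sqrt{T_0-t}$,
\begin{equation}\label{mor}
\rho^{-d}\int_\Om\big(|\na u(t)|^2+u(t)^r\big)e^{-\frac{|x-x_0|^2}{4\rho^2}}dx=\int_{\Om_s}\big(|\na w|^2+w^r\big)G\,dy\le C(r)\,E_{x_0,T_0}(t).
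\end{equation}
\end{Proposition}

\textbf{Proof.} The equality is a change of variables. Write $E:=E_{x_0,T_0}(t)$, $U:=\Om_s$ and $a:=w(\cdot,s)$. Apply Lemma \ref{test}, with $p=2$, $\mu=0$ and $f(z)=z^{r-1}$, to the restriction $v$ of $w(\cdot,s+\cdot)$ to $U\times(0,\ell)$. This function solves \eqref{w} there, because the domains increase.

Multiply \eqref{w} by $\varphi G$ and integrate over $U\times(0,\ell)$. We use the three estimates of the lemma and \eqref{GK}, and let $\ell\to\infty$. The result is
\[
\frac{r-2\e}r\int_Ua^rG\le(1+\e)\int_U\big(|\na a|^2+\beta a^2\big)G+C_\e E .
\]
By the definition of $E$,
\[
\int_U\big(|\na a|^2+\beta a^2\big)G=2E+\frac2r\int_Ua^rG .
\]
Choose $\e$ with $r-2\e>2(1+\e)$. Then $\int_Ua^rG\le C(r)E$, and the last identity bounds the gradient term as well.\QED

\textbf{Proof of Theorem \ref{local}}:

\textit{Proof of (i)}: Take $T_0=t+\rho^2\in[T/2,T]$ in \eqref{mor}, and note that
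\[
E_{x_0,T_0}(t)\le E_{x_0,T_0}(0)\le C(N,r,T)\|u_0\|_{H^1}^2 .
\]

\textit{Proof of (ii)}: We claim that there exists $\e_0=\e_0(N,r)>0$ such that
\begin{equation}\label{eps}
E_{x_0,T}(t)\ge\e_0\qquad\text{for all }x_0\in\mathcal B,\ t\in(0,T).
\end{equation}
Criteria of this type are known, see \cite{CDZ}. We derive this one from \eqref{mor}.

Suppose that $E_{x_0,T}(t_1)<\e_0$ for some $x_0\in\overline\Om$ and $t_1\in(0,T)$. By continuity there is $h>0$ with $T-h^2>t_1$ such that $E_{x,T_0}(t_1)<\e_0$ whenever $x\in\overline\Om$, $|x-x_0|\le h$ and $T-h^2\le T_0\le T$. Extend $u$ by zero. The extension is a continuous weak subsolution of \eqref{heat} in $\R^N\times(0,T)$. Set
\[
b(x,t):=\min\big\{h-|x-x_0|,\ (t-T+h^2)^{1/2}\big\}.
\]
Given $T'\in(T-h^2,T)$, let $(x_*,t_*)$ maximize $b^{2\beta}u$ on $\overline B_h(x_0)\times[T-h^2,T']$.

Assume that the maximum exceeds $4^\beta$. Then $x_*\in\Om$ and $\lambda:=u(x_*,t_*)^{-1/(2\beta)}<b(x_*,t_*)/2$. On $B_\lambda(x_*)\times(t_*-\lambda^2,t_*]$ we have $b\ge b(x_*,t_*)/2$. So the function $V(y,\tau):=\lambda^{2\beta}u(x_*+\lambda y,t_*+\lambda^2\tau)$ satisfies
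\[
0\le V\le4^\beta,\quad V_\tau-\De V\le4V\quad\text{in }B_1\times(-1,0],\qquad V(0,0)=1 .
\]
The local maximum principle for subsolutions of the heat equation gives $\int_{-1}^0\int_{B_1}V^r\ge c(N,r)>0$. On the other hand, \eqref{mor} with centre $(x_*,t_*)$ and the monotonicity of $E_{x_*,t_*}$ give
\[
\int_{B_1}V(y,\tau)^rdy\le\min\big\{4^{\beta r}|B_1|,\ C(r)\,\e_0\,|\tau|^{d/2}e^{1/(4|\tau|)}\big\}\qquad\text{for }-1<\tau<0 .
\]
The integral of the right hand side over $(-1,0)$ tends to $0$ with $\e_0$. For small $\e_0$ this is a contradiction. Hence $b^{2\beta}u\le4^\beta$ for every $T'$, and $x_0\notin\mathcal B$. This proves \eqref{eps}.

By Young's inequality,
\[
E_{x_0,T}(t)\le\frac{\e_0}2+C\int_{\Om_s}\big(|\na w|^2+w^r\big)G\,dy .
\]
So for $x_0\in\mathcal B$, $\rho<\sqrt T$ and $t=T-\rho^2$, \eqref{eps} gives
\[
c\rho^d\le\int_\Om\big(|\na u(t)|^2+u(t)^r\big)e^{-\frac{|x-x_0|^2}{4\rho^2}}dx .
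\]
Let $x_1,\dots,x_n$ be a maximal family of points of $\mathcal B$ with mutual distances at least $\rho$. The balls $B_\rho(x_i)$ cover $\mathcal B$, and $\sum_ie^{-|x-x_i|^2/(4\rho^2)}\le C(N)$ for all $x$. Summing over $i$, we obtain
\[
n\rho^d\le C\sup_{t<T}H(u(t)).
\]
The right hand side is finite by Theorem \ref{alt}.\QED

\end{document}
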